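\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title[Circularity and lifespan]{Circularity without immortality and lifespan of area-preserving curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miura proved that immortal solutions of the area-preserving curvature flows of planar curves, of any order, converge to multiply covered circles. We remove the assumption of immortality: every solution is exponentially close to a circle away from the two ends of its lifespan. The constants depend only on the order of the flow, and the exponents at both ends are optimal. Upper bounds for the blowup time follow. In particular, a zero-area solution of Gage's flow with length $L_0$ and rotation number $N$ blows up no later than $L_0^2/(8\pi^2(2N+1))$, and this is asymptotically sharp as $N\to\infty$.
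\end{abstract}

\maketitle

\section{Introduction}

Whether a given curve produces an immortal area-preserving flow is usually unknown, since singularities may form and comparison arguments are unavailable. A convergence theorem for immortal solutions does not apply to such a curve. If its constants depend on the solution, it also gives no time by which circularity must be visible. This paper addresses the following question.

\emph{How long can a solution survive without being close to a circle?}

\subsection{The flows}

Fix an integer $m\ge0$ and put $p:=2m+2$. We consider smooth families of closed immersed planar curves $\gamma(\cdot,t)$, defined on a maximal interval $[0,T)$, that solve
\begin{equation}\label{flow}
\partial_t\gamma=(-1)^m\partial_s^{2m}(k-\bar k)\,\nu .
\end{equation}
Here $s$ is arclength, $k$ is the signed curvature, a bar denotes the arclength average, and $\nu$ is the unit tangent $\tau$ rotated by $+\pi/2$. This is Gage's flow \cite{Gage} for $m=0$, surface diffusion for $m=1$, and the polyharmonic flow \cite{PW} for $m\ge2$.

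The signed area $A=A_0$ and the rotation number $N$ are constant in time, and we orient the curve so that $N\ge0$. The length $L$ decreases from $L_0$. Hence the isoperimetric defect
\[
D:=L^2-4\pi NA
\]
decreases from its initial value $D_0$. It can be negative when $N\ge2$. We write $D_0^+:=\max\{D_0,0\}$.

Miura \cite[Theorem 1.1]{M} proved the following. If $T=\infty$, then $NA_0>0$ and $0\le D\le Ce^{-2Nct}$, where $c=(2\pi/L_0)^p$. Moreover $k-\bar k$ and its derivatives tend to zero, and the center of mass converges, with errors at most $Ce^{-ct/4}$. The constants $C$ depend on the solution.

\subsection{Circularity and lifespan bounds}

When $NA_0>0$, the $N$-fold circle of area $A_0$ has length and radius
\[
L_*:=\sqrt{4\pi NA_0},\qquad R:=L_*/(2\pi N).
\]
Its slowest linear decay and growth rates are $\lambda_\pm:=\mu_\pm(2\pi/L_*)^p$, where
\[
\mu_+:=(N+1)^{2m}(2N+1),\qquad
\mu_-:=\min_{1\le j<N}j^{2m}(N^2-j^2)=\begin{cases}2N-1&(m=0),\\ N^2-1&(m\ge1).\end{cases}
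\]
The rate $\lambda_-$ is defined only for $N\ge2$. \emph{If $N=1$ or $T=\infty$, the expression $e^{-2\lambda_-(T-t)}$ is read as $0$.}

\begin{theorem}[Circularity of all solutions]\label{main}
There are positive constants $C_*,\varepsilon$ depending only on $m$, with $C_*=1$ if $m=0$, and $C_j$ depending only on $m$ and $j$, with the following property. For any solution of \eqref{flow}, set
\[
t_*:=\frac{L_0^2}{8\pi^2(2N+1)}\quad(m=0),\qquad t_*:=\frac{C_*L_0^p}{(N+1)^2}\quad(m\ge1).
\]
\begin{enumerate}
\item[(i)] If $NA_0\le0$, then $T\le t_*$.
\item[(ii)] If $NA_0>0$, then for all $t\in[0,T)$,
\begin{equation}\label{twosided}
-C_*L_*^2\,e^{-2\lambda_-(T-t)}\le D(t)\le D_0^+\,e^{-2\lambda_+(t-t_*)}.
\end{equation}
\item[(iii)] If $NA_0>0$, put
\[
\Theta(t):=N^{2m+1}\Big(\frac{D_0^+}{L_*^2}\,e^{-2\lambda_+(t-t_*)}+e^{-2\lambda_-(T-t)}\Big).
\]
At every time $t\in[R^p,T)$ with $\Theta(t)\le\varepsilon$,
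\[
R^{j+1}\|\partial_s^j(k-\bar k)\|_\infty\le C_j\sqrt{\Theta(t)}\qquad(j\ge0).
\]
\end{enumerate}
\end{theorem}

Nothing is assumed about $T$ or about the initial curve. The case $T=\infty$ gives a uniform version of Miura's theorem.

\begin{corollary}[Uniform asymptotic circularity]\label{immortal}
There are constants $K=K(m,N)$ and $K_j=K_j(m,N)$ such that every immortal solution satisfies $NA_0>0$, $D\ge0$ and, for some $P_\infty\in\R^2$,
\[
L_*^{j+1}\|\partial_s^j(k-\bar k)\|_\infty+L_*^{-1}|\bar\gamma-P_\infty|\le K_j\,e^{-\lambda_+(t-KL_0^p)}
\qquad(t\ge KL_0^p,\ j\ge0).
\]
\end{corollary}

Since $L_*\le L_0$ here, the exponent $c/4$ of \cite{M} is replaced by $\lambda_+\ge\mu_+c\ge3\cdot4^mc$. For $T<\infty$ we obtain two further bounds besides (i).

\begin{corollary}[Lifespan]\label{life}
If $D_0<0$, then
\[
T\le\frac1{2\lambda_-}\log\frac{C_*L_*^2}{|D_0|}.
\]
If $N=1$, then either $T\le KL_0^p$ or $T=\infty$, where $K$ depends only on $m$.
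\end{corollary}

These statements compare with earlier ones as follows.
\begin{itemize}
\item \emph{The case $NA_0\le0$.} Blowup is due to Polden \cite{Pol}, Chou \cite{Chou} and Escher--Ito \cite{EI} in various cases, and to Miura \cite{M} in general. The lifespan bounds in \cite[Section 2]{M} require $N=0$, or $m\ge1$ and a zero of the curvature at every time. Inserting \cite[Lemma 2.5]{NN21} into the length formula would give $T\le (L_0/2\pi)^p/(pN)$. Part (i) has the asymptotically best constant for $m=0$ and gains a power of $N$ for $m\ge1$.
\item \emph{The case $D_0<0$.} For $m=0$, Nagasawa--Nakamura \cite{NN21} bound $T$ by a quantity of order $1/|D_0|$. Our bound is logarithmic, holds for every $m$, and has the optimal leading coefficient.
\item \emph{The case $T=\infty$.} Before \cite{M}, exponential convergence for $A_0\neq0$ was studied in \cite{NN19,NN21,Na,W22}. All of these assume global existence.
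\end{itemize}

Miura's proof begins with a sequence of times $t_j\to\infty$ along which the dissipation tends to zero. We instead bound the defect by the dissipation on every curve, with the correct leading coefficient for each sign of $D$. We integrate forward in time where $D>0$ and backward where $D<0$. The drop of $D$ over a single time window then controls all derivatives of the curvature.

\subsection{Existence of extremal solutions}

We write $f\asymp g$ if $f/g$ stays between two positive constants.

\begin{theorem}[Optimality]\label{sharp}
Let $m\ge0$.
\begin{enumerate}
\item[(a)] For each $N\ge1$ there is an immortal solution with $D\asymp e^{-2\lambda_+t}$ and $\|k-\bar k\|_\infty\asymp e^{-\lambda_+t}$ as $t\to\infty$.
\item[(b)] For each $N\ge2$ there is a solution on $(-\infty,T)$, with $T<\infty$ maximal, such that $-D\asymp e^{-2\lambda_-(T-t)}$ and $\|k-\bar k\|_\infty\asymp e^{-\lambda_-(T-t)}$ as $t\to-\infty$.
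\item[(c)] There is $C=C(m)$ such that for all $N\ge C$, $L_0>0$ and $A_0\in[0,L_0^2/(4\pi N)]$, some solution with these parameters satisfies
\[
T\ge t^\flat:=\frac{(L_0/2\pi)^p}{p\,\mu_+(1+CN^{-1/2})},\qquad L(t)^p\ge L_0^p\Big(1-\frac t{t^\flat}\Big).
\]
This solution is immortal if $A_0>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (a) and (b), neither exponent in Theorem \ref{main} can be increased. Starting the solution in (b) at very negative times shows that the first bound in Corollary \ref{life} is sharp up to an additive constant.

By (c), $t_*$ cannot be replaced by a number below $t^\flat$ in (i). The same holds in (ii), even among immortal solutions: if $A_0\downarrow0$ with $L_0$ fixed, then $\lambda_+\to\infty$, while $D(t)$ stays away from $0$ for each $t<t^\flat$. For $m=0$ we have $t^\flat/t_*\to1$ as $N\to\infty$. For $m\ge1$ the power of $L_0$ is optimal, but a gap in the power of $N$ remains; see the end of the paper.
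\end{remark}

Section \ref{prelim} collects identities and an energy estimate. Section \ref{proofs} proves Theorem \ref{main} and its corollaries, and then Theorem \ref{sharp}.

\section{Preliminaries}\label{prelim}

Unless stated otherwise, $C$ depends only on $m$, and $C_j$ only on $m$ and $j$. Put
\[
\kappa:=k-\bar k,\qquad V:=(-\partial_s^2)^m\kappa,\qquad \omega:=2\pi/L,\qquad E_j:=\int\kappa_{s^j}^2\,ds .
\]
We also use the scale-invariant quantities
\[
\delta:=D/L^2,\qquad G_j:=\omega^{-2j-2}E_j/L .
\]
Wirtinger's inequality gives $G_j\le G_{j+1}$.

The following standard facts are recalled in \cite[Sections 1--3]{M}. Smooth initial curves have unique maximal solutions, and along them
\begin{gather}
(ds)_t=-kV\,ds,\qquad \partial_t\partial_s=\partial_s\partial_t+kV\partial_s,\qquad k_t=V_{ss}+k^2V,\label{evol}\\
L'=-E_m,\qquad (L^p)'=-p(2\pi)^pG_m,\qquad D'=-2L^2\omega^pG_m.\label{length}
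\end{gather}
We also use the continuation criterion \cite{DKS,EI,PW}:
\begin{equation}\label{cont}
T<\infty\quad\Longrightarrow\quad\sup_{t<T}\int k^2\,ds=\infty .
\end{equation}

Identify $\R^2$ with $\mathbf C$. If a closed curve is parametrized over $\R/2\pi\Z$ with velocity $\sum_n a_ne^{inx}$, then
\begin{equation}\label{area}
a_0=0,\qquad A=\pi\sum_{n\ne0}|a_n|^2/n .
\end{equation}
Using a constant-speed parametrization, this gives $4\pi|A|\le L^2$. In particular $D\ge0$ if $N=1$, and $L_*\le\sqrt N L_0$ whenever $L_*$ is defined.

Now let $N\ge1$ and let $\gamma$ be a unit-speed closed $H^2$ curve of length $2\pi$. After a rotation, $\tau=e^{i(Ns+\varphi)}$, where $\varphi$ is periodic with mean zero and $\varphi'=\kappa$. Here $\sum|a_n|^2=1$ and $\sum n|a_n|^2=N$, so
\[
\delta=\sum_{n\ne0}\frac{n-N}{n}|a_n|^2=-\sum_{n\neq0}\frac{(n-N)^2}{nN}|a_n|^2 .
\]
This identity is due to Nagasawa--Nakamura \cite{NN21}. The function $f:=\kappa e^{i\varphi}$ has Fourier coefficients $\hat f_j=ja_{N+j}$. Therefore
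\begin{equation}\label{fourier}
\delta=-\sum_{j\ne-N}\frac{|\hat f_j|^2}{N(N+j)},\qquad \hat f_{-N}=0,\qquad
\sum_j|\hat f_j-\hat\kappa_j|^2\le\|\varphi\|_\infty^2G_0 .
\end{equation}
As $\sum|\hat f_j|^2=G_0$, we recover their inequality $|\delta|\le G_0/N$.

Since $\|\varphi\|_\infty\le C\sqrt{G_0}$, replacing $\hat f$ by $\hat\kappa$ in the first sum costs $O(G_0^{3/2})$, and $|\hat\kappa_{\pm N}|=O(G_0)$. Pairing $j$ with $-j$, we obtain
\begin{equation}\label{expand}
\delta=\sum_{j\ne0,\pm N}\frac{|\hat\kappa_j|^2}{j^2-N^2}+O(G_0^{3/2})\qquad(G_0\to0).
\end{equation}

Finally we need an energy estimate of the type in \cite{DKS}, with a right-hand side linear in $E_0$.

\begin{lemma}\label{energy}
At any time when $E_0\le1$ and $\bar k\le2$, we have $E_j'+E_{j+m+1}\le C_jE_0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Put $q=j+m$. By \eqref{evol}, $E_j'+2E_{q+1}$ is a linear combination, with coefficients depending only on $j$ and $m$, of terms
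\[
\bar k^{4-\ell}\int\kappa_{s^{i_1}}\cdots\kappa_{s^{i_\ell}}\,ds,\qquad 2\le\ell\le4,\quad i_1+\dots+i_\ell=2q .
\]
(The derivative of $\bar k$ does not contribute, since $\int\kappa\,ds=0$.) Integrating by parts, we may assume that no index exceeds $q$. For periodic functions of mean zero, the Gagliardo--Nirenberg inequality reads
\[
\|\kappa_{s^i}\|_{\ell}\le C_j\|\kappa\|_2^{1-\alpha}\|\kappa_{s^{q+1}}\|_2^\alpha,\qquad\alpha=\frac{i+1/2-1/\ell}{q+1}.
\]
By scaling, its constant is independent of $L$. By H\"older's inequality each term is thus at most $C_jE_0^{(\ell-a)/2}E_{q+1}^{a/2}$, where $a=(2q+\ell/2-1)/(q+1)<2$. Young's inequality bounds this by a small multiple of $E_{q+1}$ plus $C_jE_0^{(\ell-a)/(2-a)}$. The last exponent is at least $1$.
\end{proof}

\section{Solutions of arbitrary lifespan}\label{proofs}

\subsection{Defect and dissipation}

For $m=0$ we show that the coefficients in \eqref{expand} give a bound valid for all curves. This sharpens $|\delta|\le G_0/N$, as well as the bound $\delta\le G_0/2$ for $N=1$ in \cite{NN19}. The proof leads to the classical equilibrium equation of an elastic ring under pressure; for the identities \eqref{EL} below, compare \cite{ACCG,BH}.

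\begin{lemma}\label{gage}
Every closed immersed curve with $N\ge1$ satisfies
\[
-\frac{G_0}{2N-1}\le\delta\le\frac{G_0}{2N+1}.
\]
\end{lemma}

\begin{proof}
We normalize $L=2\pi$ and work with $H^2$ curves, described by their tangent angles $\theta\in Ns+H^1(\R/2\pi\Z)$ subject to $\int e^{i\theta}ds=0$.

\emph{Step 1: an extremal curve.} Suppose that one of the inequalities fails. For the corresponding sign, the supremum $c_0$ of $\pm\delta/G_0$ over noncircular curves satisfies $1/(2N\pm1)<c_0\le1/N$. Along a maximizing sequence, $G_0$ stays away from $0$ by \eqref{expand}, and it is bounded because $|\delta|\le N+1$. Modulo constants, a subsequence of the angles converges weakly in $H^1$ and uniformly. The limit is a closed curve with $\pm\delta>0$ and $\pm\delta\ge c_0G_0$. Hence it is not a circle, and it minimizes $G_0-b\delta$ for $b=\pm1/c_0$, with minimum value $0$.

\emph{Step 2: the third moment of $\kappa$ vanishes.} The differential of the closing condition is surjective, and its kernel consists of the $\psi$ with $\int\psi\tau\,ds=0$. In such a direction $\psi$, the variation of $A$ is $\int\psi\langle\gamma,\tau\rangle ds$. Since $\delta=1-NA/\pi$, the multiplier rule gives
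\[
k'=P\langle\gamma,\tau\rangle+\langle v,\tau\rangle,\qquad P:=bN\ne0,\quad v\in\R^2.
\]
Thus the curve is smooth, and a translation makes $v=0$.

Put $h=-\langle\gamma,\nu\rangle$. Then $h'=k\langle\gamma,\tau\rangle$ and $\langle\gamma,\tau\rangle'=1-kh$. Hence, for some constant $\beta$,
\begin{equation}\label{EL}
Ph=\tfrac12k^2-\beta,\qquad k''+\tfrac12k^3-\beta k=P .
\end{equation}
Also $\overline{kh}=1$ and $\bar h=A/\pi=(1-\delta)/N$, so $\overline{\kappa h}=\delta$. Multiplying the first identity in \eqref{EL} by $\kappa$ and averaging, we find
\[
P\delta=NG_0+\tfrac12\overline{\kappa^3}.
\]
But $P\delta=Nb\delta=NG_0$. Therefore $\overline{\kappa^3}=0$.

\emph{Step 3: the third moment cannot vanish.} The nonconstant periodic solution $k$ of \eqref{EL} moves strictly monotonically back and forth between its extreme values $k_-<k_+$, and $k''\neq0$ at these values. The first integral of \eqref{EL} has no cubic term. So it can be written as
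\[
4k'^2=-Q_1(k)Q_2(k),\qquad Q_1(z)=(z-k_-)(z-k_+),\quad Q_2(z)=z^2+(k_-+k_+)z+\varrho,
\]
with $Q_2>0$ on $[k_-,k_+]$. If $k_-+k_+=0$, then $k'^2$ is an even function of $k$ on a symmetric range. This gives $N=\bar k=0$, which is excluded.

Hence the linear equation $Q_1(z)=Q_2(z)$ has a solution $z_0$. It lies outside $[k_-,k_+]$, because $Q_1\le0<Q_2$ there. So $Q_1(z_0)=Q_2(z_0)=r^2$ for some $r>0$, and we can write $X:=k-z_0=\pm re^Y$ with a fixed sign. Since $Q_i(k)=X^2+\alpha_iX+r^2$ for some constants $\alpha_i$,
\[
4Y'^2=-(\alpha_1\pm2r\cosh Y)(\alpha_2\pm2r\cosh Y).
\]
The range of $Y$ is symmetric about $0$, because $(k_+-z_0)(k_--z_0)=r^2$. The distribution of $Y$ with respect to $ds$ has density proportional to $1/|Y'|$, so it is even.

Put $Z=\cosh Y$ and write $e^Y=Z+\sinh Y$. Terms that are odd in $Y$ have mean zero. Hence $e^Y$ has mean $\bar Z$, and
\[
\overline{(e^Y-\bar Z)^3}=\overline{(Z-\bar Z)^3}+3\,\overline{(Z-\bar Z)(Z^2-1)}
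=\overline{(Z-\bar Z)^2(4Z+2\bar Z)}>0 .
\]
As $\kappa=\pm r(e^Y-\bar Z)$, this contradicts Step 2.
\end{proof}

For $m\ge1$ we need an error term, whose dependence on $N$ matters.

\begin{lemma}\label{higher}
Let $m\ge1$, $N\ge1$ and $\delta\ne0$. Put $\mu=\mu_+$ if $\delta>0$ and $\mu=\mu_-$ if $\delta<0$. Then
\[
\frac{|\delta|}{G_m}\le\frac1\mu+\frac{C}{N^2}\big(\sqrt{|\delta|}+|\delta|\big).
\]
\end{lemma}

\begin{proof}
Normalize $L=2\pi$, and put $\chi=\kappa/N$ and $\eta=\sqrt{G_m}/N$. As $\chi$ has mean zero, $\|\chi\|_{C^{m-1}}\le C\eta$. Fix $\eta_0=\eta_0(m)\in(0,1)$ such that $\eta\le\eta_0$ implies $|\chi|\le1/2$. The claim is clear if $\eta>\eta_0$ or $G_m\ge\mu|\delta|$. So assume that $\eta\le\eta_0$ and $\eta\le\sqrt{\mu|\delta|}/N$.

Then $k>0$, and $y=\theta/N\in\R/2\pi\Z$ is a parameter on the curve, where $\theta$ is the tangent angle. The speed $r:=ds/dy=(1+\chi)^{-1}$ has $y$-mean $1$, and $\gamma_y=re^{iNy}$. Let $\hat r_j$ be the Fourier coefficients of $r$ in $y$. By \eqref{area}, $\hat r_{\pm N}=0$ and
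\[
\delta=-\sum_{j\ne0,\pm N}\frac{N|\hat r_j|^2}{N+j}=\sum_{j\ne0,\pm N}\frac{N^2|\hat r_j|^2}{j^2-N^2}.
\]
Discard the terms whose sign is opposite to that of $\delta$. On the remaining ones, $j^{2m}|j^2-N^2|\ge\mu$. Hence
\[
|\delta|\le\frac{N^2}{\mu}\cdot\frac1{2\pi}\int(\partial_y^mr)^2\,dy .
\]
Since $\partial_y=(1+\chi)^{-1}\partial_s$, we have
\[
\partial_y^mr=-(1+\chi)^{-m-2}\chi_{s^m}+O(\eta^2)
\]
uniformly. Indeed, every other term contains at least two derivatives of $\chi$ as factors, all of order at most $m-1$. It follows that $|\delta|\le\mu^{-1}G_m(1+C\eta)$. Finally $\mu\ge N^2/2$, so
\[
\eta/\mu\le\sqrt{|\delta|}/(N\sqrt\mu)\le2\sqrt{|\delta|}/N^2 .\qedhere
\]
\end{proof}

\subsection{The defect along the flow}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
Suppose $NA_0\le0$, so that $\delta\ge1$ at all times. If $N=0$, then $G_m\ge G_0\ge1$ by Wirtinger's inequality for the mean-zero field $\tau$. If $N\ge1$, Lemma \ref{gage} gives $G_0\ge2N+1$, and Lemma \ref{higher} gives $G_m\ge N^2/C$ for $m\ge1$. Integrating $(L^p)'=-p(2\pi)^pG_m$ proves (i).

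Now let $NA_0>0$, so that $L^2=L_*^2+D$. Wherever $D\ne0$, \eqref{length} can be written as
\begin{equation}\label{clock}
2=\Big(\frac L{2\pi}\Big)^p\frac{|\delta|}{G_m}\cdot\frac{|D'|}{|D|}.
\end{equation}

For the upper bound in \eqref{twosided} we may assume $D(t)>0$. Then $0<\delta<1$ on $[0,t]$. If $m=0$, Lemma \ref{gage} yields
\[
\Big(\frac L{2\pi}\Big)^2\frac{\delta}{G_0}\le\frac1{\lambda_+}+\frac{D}{4\pi^2(2N+1)}.
\]
If $m\ge1$, we have $L_*^p=L^p(1-\delta)^{m+1}\ge L^p-(m+1)L^p\delta$ and $\mu_+\ge N^2$. So Lemma \ref{higher} yields
\[
\Big(\frac L{2\pi}\Big)^p\frac{\delta}{G_m}\le\frac1{\lambda_+}+\frac{CL^p\sqrt\delta}{N^2}\le\frac1{\lambda_+}+\frac{CL_0^{p-1}\sqrt D}{N^2}.
\]
Insert these bounds into \eqref{clock}, integrate over $[0,t]$, and use $D_0\le L_0^2$. In both cases, with $C_*$ large enough if $m\ge1$, we get
\[
2t\le\frac1{\lambda_+}\log\frac{D_0}{D(t)}+2t_* .
\]
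This is the upper bound.

For the lower bound we may assume $D(t)<0$. Then $N\ge2$, and on $[t,T)$ we have $D<0$, $L\le L_*$ and $|D|\le L_*^2$. The two lemmas give
\[
\Big(\frac L{2\pi}\Big)^p\frac{|\delta|}{G_m}\le\frac1{\lambda_-}+\frac{CL_*^{p-1}\sqrt{|D|}}{N^2},
\]
where the last term is absent if $m=0$. Integrating \eqref{clock} over $[t,t']$, for any $t'\in(t,T)$, we obtain
\[
2\lambda_-(t'-t)\le\log\frac{L_*^2}{|D(t)|}+\frac{C\lambda_-L_*^p}{N^2}.
\]
Again the last term is absent if $m=0$. For $m\ge1$ it is bounded by a constant depending only on $m$, since $\mu_-\le N^2$. Letting $t'\to T$ shows that $T<\infty$ and proves the lower bound.
\end{proof}

\subsection{Smooth estimates}

Lost length is also used to control the curvature oscillation in \cite{W13,PW,M}. Here we use it on one window of duration $R^p$, which keeps the constants independent of the solution and of $N$.

\begin{proof}[Proof of Theorem \ref{main} (iii)]
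Rescale so that $R=1$. Then $L_*=2\pi N$ and $\lambda_+=\mu_+/N^p\le C$. Fix $t\ge1$ with $\Theta:=\Theta(t)\le\varepsilon$. Apply the upper bound in \eqref{twosided} at time $t-1$ and the lower bound at time $t$. Since $D$ is monotone,
\[
|D|\le CL_*^2N^{-2m-1}\Theta\qquad\text{on }[t-1,t].
\]
If $\varepsilon$ is small, then $L_*/2\le L\le2L_*$ and $\bar k=L_*/L\le2$ on this interval. Consequently
\[
\int_{t-1}^tE_m\,dt'=\frac{D(t-1)-D(t)}{L(t-1)+L(t)}\le CN^{-2m}\Theta .
\]
If $\Theta=0$, the curve is thus a circle and there is nothing to prove. Let $\Theta>0$.

Wirtinger's inequality gives $E_0\le(L/2\pi)^{2m}E_m\le CN^{2m}E_m$. So $E_0(t_1)\le C\Theta$ at some $t_1\in[t-1,t-\frac12]$. By Lemma \ref{energy}, $E_0'\le CE_0$ as long as $E_0\le1$. For small $\varepsilon$, a continuity argument then gives
\[
E_0\le\zeta:=C\Theta<1\qquad\text{on }[t_1,t].
\]

For $j\ge1$ we have $E_j\le E_0^{1-\alpha}E_{j+m+1}^\alpha$ with $\alpha=j/(j+m+1)<1$. By Lemma \ref{energy}, $y:=E_j/\zeta$ satisfies
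\[
y'\le-y^{1/\alpha}+C_j\qquad\text{on }[t_1,t].
\]
Since $1/\alpha>1$ and $t-t_1\ge\frac12$, this forces $y(t)\le C_j$, whatever the value of $y(t_1)$. Finally $\kappa_{s^j}$ has a zero, so $\|\kappa_{s^j}\|_\infty^2\le2\sqrt{E_jE_{j+1}}\le C_j\Theta$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{immortal} and \ref{life}]
The first bound in Corollary \ref{life} is \eqref{twosided} at $t=0$. If $T=\infty$, then (i) and (ii) give $NA_0>0$ and $D\ge0$.

Assume now that $NA_0>0$, and that $T=\infty$ or $N=1$. Then $L_0\ge L\ge L_*$, and the second term in $\Theta$ vanishes. We have $\lambda_+L_0^p\ge(L_0/L_*)^2\ge1$, so $D_0/L_*^2\le e^{\lambda_+L_0^p}$. Also $t_*\le CL_0^p$ and $R\le L_0$. Hence for a sufficiently large $K=K(m,N)$,
\[
\Theta(t)\le\varepsilon\, e^{-2\lambda_+(t-KL_0^p)},
\]
and (iii) applies at all $t\in[KL_0^p,T)$. This gives the curvature estimate in Corollary \ref{immortal}.

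If $N=1$ and $T>KL_0^p$, then $A_0>0$ by (i). So the curvature is bounded up to time $T$, and $T=\infty$ by \eqref{cont}.

For the center of mass we argue as in \cite{M}. By \eqref{evol},
\[
\bar\gamma'=\overline{V\nu}-\overline{kV(\gamma-\bar\gamma)},\qquad\text{so}\qquad|\bar\gamma'|\le\|V\|_\infty(1+L\|k\|_\infty).
\]
For $t\ge KL_0^p$ the right-hand side is at most $C(m,N)L_*^{1-p}e^{-\lambda_+(t-KL_0^p)}$. Integration from $t$ to $\infty$ finishes the proof.
\end{proof}

The first rate stated in \cite{W22} for $m=1$, namely $D\le D_0e^{-4\bar k(0)^4t}$, is faster than ours for nearly circular data with $N\ge3$. Theorem \ref{sharp} (a) shows that it cannot hold in that range. Gaps in its proof were already noted in \cite{M}.

\subsection{Existence of extremal solutions}

For (a) and (b) we use the Lyapunov--Perron method in a Fourier algebra, in the spirit of \cite{DR}.

\begin{proof}[Proof of Theorem \ref{sharp} (a) and (b)]
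Let $\Gamma$ be the $N$-fold circle of length $2\pi$, with arclength parameter $x$. For $\gamma=\Gamma+u\nu_\Gamma$ put $B=1-Nu$ and $g=(B^2+u_x^2)^{1/2}$. Up to reparametrization, \eqref{flow} becomes
\[
u_t=\frac gB(-1)^m(g^{-1}\partial_x)^{2m}(k-\bar k),\qquad
k=\frac{Bu_{xx}+NB^2+2Nu_x^2}{g^3},\qquad \bar k=\frac{2\pi N}{\int g\,dx}.
\]
This has the form $u_t+\Lambda u=F(u)$. Here $\Lambda$ is the Fourier multiplier with $\Lambda_0=0$ and $\Lambda_n=n^{2m}(n^2-N^2)$ for $n\ne0$. The term $F$ is a convergent power series in $u,\dots,\partial_x^pu$ and averages of their products, beginning at second order.

Choose $j\ge1$ such that $\lambda:=\Lambda_j$ equals $\mu_+$ in case (a) and $-\mu_-$ in case (b). Let $I=\{t:\lambda t\ge0\}$. Choose $\beta\notin\{\Lambda_n\}$ with $1<\beta/\lambda<2$. For continuous functions on $\R/2\pi\Z\times I$ define
\[
\|u\|_{r,\beta}:=\sum_n(1+|n|)^r\sup_{t\in I}e^{\beta t}|\hat u_n(t)|,
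\]
and define $\|u\|_{r,\lambda}$ likewise. On $I$ we have $0\le\lambda t\le\beta t\le2\lambda t$. Therefore $\|uv\|_{0,\lambda}\le\|uv\|_{0,\beta}\le\|u\|_{0,\lambda}\|v\|_{0,\lambda}$. With constants now depending also on $N$ and $\beta$, it follows that for small $u,v$,
\[
\|F(u)-F(v)\|_{0,\beta}\le C(\|u\|_{p,\lambda}+\|v\|_{p,\lambda})\|u-v\|_{p,\lambda}.
\]

Define a right inverse $S$ of $\partial_t+\Lambda$ by
\[
\widehat{Sf}_n(t)=\int_{t_n}^te^{-\Lambda_n(t-t')}\hat f_n(t')\,dt',
\]
where $t_n=\inf I$ if $\Lambda_n>\beta$ and $t_n=\sup I$ if $\Lambda_n<\beta$. This multiplies the weighted supremum of the $n$-th mode by at most $|\Lambda_n-\beta|^{-1}$. So $\|Sf\|_{p,\beta}\le C\|f\|_{0,\beta}$.

For small $a>0$, the contraction principle now solves
\[
u=ae^{-\lambda t}\cos jx+SF(u),\qquad\text{with}\qquad\|u-ae^{-\lambda t}\cos jx\|_{p,\beta}\le Ca^2 .
\]
This is a classical solution, smooth in the interior of $I$ by parabolic regularity. As $\lambda t\to\infty$ it tends to $\Gamma$, so $L_*=2\pi$ and $D\to0$. Moreover
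\[
\kappa=-a(j^2-N^2)e^{-\lambda t}\cos jx+O(e^{-\beta t})\qquad\text{in }C^{2m}.
\]
Hence $\|\kappa\|_\infty\asymp e^{-\lambda t}$ and $-D'=2LE_m\asymp e^{-2\lambda t}$. Integration gives $\lambda D\asymp e^{-2\lambda t}$. In case (b) we have $D<0$, so the maximal forward extension has $T<\infty$ by Corollary \ref{life}.
\end{proof}

For (c) we suppress the unstable modes by rotational symmetry, as in \cite{Chou,WK,MO}. The curves will be far from circular in terms of $\delta$, which can be as large as $1$.

\begin{proof}[Proof of Theorem \ref{sharp} (c)]
Let $N$ be large in terms of $m$, and put $J=N+1$. Parametrize the curves with constant speed by $x\in\R/2\pi\Z$, and use the time $\sigma=\int_0^t\omega^p\,dt'$. In this proof $k=N+\kappa$ denotes the curvature after rescaling to length $2\pi$, and $V=(-\partial_x^2)^m\kappa$. From \eqref{evol} and \eqref{length} we get $(\log L)_\sigma=-G_m$ and
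\begin{equation}\label{normalized}
\kappa_\sigma=-\Lambda\kappa+(2N\kappa+\kappa^2)V+W\kappa_x-G_mk,\qquad W_x=kV-G_m .
\end{equation}
Here $W$ is the tangential velocity, which we choose with mean zero. We consider $2\pi/J$-periodic $\kappa$. This symmetry is preserved by uniqueness.

Write $\|f\|=\sum|\hat f_n|$, which is an algebra norm. Put $X_i=\|\partial_x^i\kappa\|$ and $X=X_0$. Let $h$ be the part of $\kappa$ with frequencies $|n|\ge2J$, and put $H=\|h\|$ and $H_p=\|\partial_x^ph\|$.

\emph{Step 1: the defect controls the leading mode.} Suppose $X\le3\sqrt N$. In \eqref{fourier} only $j\in J\Z$ occur, and $|N+j|\ge N$ for all such $j\neq-J$. Also $\|\varphi\|_\infty\le X/J$ and $G_0\le X^2$. Hence
\begin{equation}\label{leading}
\big|N\delta-|\hat f_{-J}|^2\big|\le9,\qquad\big||\hat f_{-J}|-|\hat\kappa_J|\big|\le9 .
\end{equation}
Take initially $\kappa=2a\cos Jx$ with $0\le a\le\frac54\sqrt N$. The resulting curve is closed, because shifting $x$ by $2\pi/J$ multiplies $\tau$ by $e^{2\pi iN/J}\ne1$. We have $\delta=0$ for $a=0$, and $\delta>1$ for $a=\frac54\sqrt N$ by \eqref{leading}. So a choice of $a$ and a dilation realize the given $L_0$ and $A_0$. Since $A_0\ge0$, we have $\delta\le1$ along the flow.

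\emph{Step 2: the higher modes stay bounded.} Consider the maximal initial interval on which $X\le3\sqrt N$. There
\[
\|W\|\le2X_{2m},\qquad G_m\le XX_{2m},\qquad X_1X_{2m}\le XX_{2m+1},
\]
and $X_i\le J^iX+J^{i-p}H_p$ for $i\le p$. Apart from the constant $-NG_m$, the nonlinear terms in \eqref{normalized} therefore have norm at most
\[
C(NXX_{2m}+XX_{2m+1})\le C\big(N^{2m+1}X^2+XH_p/N\big)\le CN^p+\tfrac14H_p .
\]
For $|n|\ge2J$ we have $\Lambda_n\ge\frac34n^p$. Hence $H_\sigma\le-\frac12H_p+CN^p$ almost everywhere. Since $H(0)=0$ and $H_p\ge J^pH$, we conclude that
\[
H\le C,\qquad\int_0^\sigma H_p\,d\sigma'\le CN^p\sigma .
\]
By \eqref{leading} and $\delta\le1$, we have $|\hat\kappa_J|\le\sqrt N+C$. So $X\le2\sqrt N+C<3\sqrt N$, and all these bounds hold up to time $T$.

\emph{Step 3: the length.} We have $G_m\le2J^{2m}|\hat\kappa_J|^2+HH_p/J^2$. By Step 2,
\[
L\ge L_0e^{-\mu\sigma},\qquad\mu:=\mu_+(1+CN^{-1/2}).
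\]
The rescaled curvature is bounded, so by \eqref{cont} either $T=\infty$ or $L\to0$. The second alternative is impossible if $A_0>0$, since $L^2\ge4\pi A_0$. In both cases $\sigma\to\infty$ as $t\to T$. Finally
\[
t=\int_0^\sigma(L/2\pi)^p\,d\sigma'\ge t^\flat(1-e^{-p\mu\sigma}).
\]
This gives $T\ge t^\flat$ and $L^p\ge L_0^pe^{-p\mu\sigma}\ge L_0^p(1-t/t^\flat)$.
\end{proof}

We end with what is left open. We do not claim that the factor $N^{2m+1}$ in $\Theta$ is optimal. For $m\ge1$ and large $N$, our results place the supremum of $T/L_0^p$ over zero-area solutions between constant multiples of $N^{-2m-1}$ and $N^{-2}$, and we have not closed this gap.

The bound $G_m\ge N^2/C$ behind the upper estimate has the right order. Indeed, take $k=N+a\cos s$ on $\R/2\pi\Z$, where $a\sim N$ is the first positive zero of the Bessel function $J_N$. This curve is closed and has $G_m=a^2/2$. Its area vanishes by \eqref{area} and the sum rule $\sum_jJ_j(a)^2/(j+z)=\pi J_z(a)J_{-z}(a)/\sin\pi z$ of \cite{New}, in the limit $z\to N$. We do not know how to keep the dissipation this small along a solution.

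\begin{conjecture}
For each $m\ge1$, the supremum of $T/L_0^{2m+2}$ over zero-area solutions with rotation number $N$ is comparable to $N^{-2}$ as $N\to\infty$.
\end{conjecture}

\end{document}
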